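# Infinitely many leafwise intersections: a closing lemma and a Gromoll–Meyer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Frauenfelder proved that a generic Hamiltonian diffeomorphism has infinitely many leafwise intersections on a nondegenerate fiberwise star-shaped hypersurface $\Sigma\subset T^*B$, provided $\dim B\ge2$ and the free loop space of $B$ has infinite-dimensional homology. We remove the homological hypothesis. When the loop space has unbounded Betti numbers, we also remove the genericity of the diffeomorphism: on an explicit generic class of hypersurfaces, *every* Hamiltonian diffeomorphism has infinitely many leafwise intersections. For real-analytic data no genericity is needed at all. Finally, we show that all leafwise intersections can lie on a single leaf, which disproves a conjecture of Merry and Naef.

## 1. Introduction

Let $B$ be a closed connected manifold of dimension $n\ge2$, let $\Lambda B$ be its free loop space, and put $b_j=\dim H_j(\Lambda B;\mathbb Z/2)$. Let $\Sigma\subset M=T^*B$ be a fiberwise star-shaped hypersurface with Reeb flow $\varphi^t$. The orbits of this flow are the *leaves*.

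A *pair* of $\psi\in\mathrm{Ham}_c(M)$ is a point $(x,\eta)\in\Sigma\times\mathbb R$ with
$$\psi(x)=\varphi^\eta(x).$$
Its base point $x$ is a *leafwise intersection*, and $\eta$ is a *time shift*. We write $\mathrm{LI}(\psi)\subset\Sigma$ for the set of leafwise intersections. A single leafwise intersection on a closed leaf has infinitely many time shifts.

For a compact neighborhood $C$ of $\Sigma$, let $\mathcal H_C$ be the Fréchet space of smooth Hamiltonians on $S^1\times M$ supported in $[\frac12,1]\times C$. Every $\psi\in\mathrm{Ham}_c(M)$ is the time-one map $\psi_H$ of such a Hamiltonian, for some $C$. A property holds for *generic* $\psi$ if it holds on a residual subset of every $\mathcal H_C$.

### Previous results

* Albers and Frauenfelder [AF1] proved that $\mathrm{LI}(\psi)$ is infinite if $\dim H_*(\Lambda B)=\infty$, $\Sigma$ is nondegenerate and $\psi$ is generic. They left open the case where $\pi_1(B)$ is infinite with finitely many conjugacy classes. Growth rates were obtained in [MMP], and other fillings were treated in [AMc]. Both works need generic data and infinite-dimensional Floer homology.
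* For arbitrary $\Sigma$ and $\psi$, and $\dim H_*(\Lambda B)=\infty$, the time shifts are unbounded [AF3]. So there are infinitely many leafwise intersections, *or one on a closed leaf*. The same alternative appears for translated points of contactomorphisms [AMe, MU].
* The Gromoll–Meyer theorem [GM] was extended to closed Reeb orbits in [Mc, HM]. Following a question of Albers and Frauenfelder, Merry and Naef conjectured a leafwise version [MN, Conjecture 1.9]: if Rabinowitz Floer homology has growth rate greater than one, then every $\psi$ has leafwise intersections on infinitely many leaves. They proved it for lifts of strict contactomorphisms, which commute with the Reeb flow.

### New results

Call $\Sigma$ *aperiodic* if the union of its closed leaves has empty interior. A nondegenerate $\Sigma$ has countably many closed leaves, so it is aperiodic.

**Theorem A.** *Let $B$ be any closed manifold of dimension at least $2$, and let $\Sigma$ be aperiodic. For generic $\psi$, the set $\mathrm{LI}(\psi)$ is infinite and has no isolated points. Its points lie on pairwise distinct, non-closed leaves.*

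This contains the theorem of [AF1] and settles the case left open there. Some condition on $\Sigma$ is necessary: if the Reeb flow is periodic, then $\mathrm{LI}(\psi)$ is finite for generic $\psi$.

Put $m=n-1$. Let $\rho_1^{\pm1},\dots,\rho_m^{\pm1}$ be the eigenvalues of the linearized return map of a closed leaf. Call $\Sigma$ *nonresonant* if, for every closed leaf, none of the numbers
$$\rho^a=\rho_1^{a_1}\cdots\rho_m^{a_m},\qquad 0\ne a\in\{0,\pm1,\pm2\}^m,$$
is a root of unity. This condition is $C^\infty$-generic (Remark 10).

**Theorem B.** *Let $B$ be orientable with $\limsup_{j\to\infty}b_j=\infty$. Then $\mathrm{LI}(\psi)$ is infinite in each of the following cases:*

1. *$\Sigma$ is nonresonant and $\psi\in\mathrm{Ham}_c(M)$ is arbitrary.*
2. *$B$ and $\Sigma$ are real analytic, and $\psi$ is real analytic near $\Sigma$.*
3. *$\Sigma$ is arbitrary, and every pair of $\psi$ has finite multiplicity (defined in §2).*

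By [VS], the hypothesis on $B$ holds if $B$ is simply connected and $H^*(B;\mathbb Q)$ is not generated by one element.

Theorem B removes the closed-leaf alternative of [AF3] in these cases. Applied to cut-off lifts of contactomorphisms, case 1 shows that every contactomorphism of $\Sigma$ that is contact isotopic to the identity has infinitely many translated points. I do not know whether Theorem B holds for all smooth $\Sigma$ and $\psi$.

**Theorem C.**

1. *If $\Sigma$ has a dense leaf $L$, then $\mathrm{LI}(\psi_H)\subset L$ for a dense set of $H\in\mathcal H_C$.*
2. *There are a nonresonant analytic $\Sigma\subset T^*S^2$ and a $\psi\in\mathrm{Ham}_c(T^*S^2)$, analytic near $\Sigma$, with exactly four leafwise intersections.*

Part 1 applies to the unit cotangent bundle of any metric with ergodic geodesic flow. Such metrics exist on hyperbolic surfaces, on all closed 3-manifolds [KB], and on $S^2\times S^2$ [BG]. The last manifold is simply connected, has $b_j\ge j+1$, and its filtered loop homology grows quadratically. **Hence the Merry–Naef conjecture is false.** A Gromoll–Meyer theorem for all $\psi$ therefore cannot count leaves.

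Part 2 shows that Theorem A fails without genericity of $\psi$. It also shows that the hypothesis of Theorem B cannot be weakened to $\dim H_*(\Lambda B)=\infty$.

**Methods.** Theorem A uses Floer theory only to find one leafwise intersection. The others come from Poincaré recurrence and a Baire argument like the one in Pugh's general density theorem [Pu].

Theorem B follows the index count of [GM]. The difficulty is that a leafwise intersection on a closed leaf with return map $P$ leads to maps of the form $P^k\circ\psi$. These are not the iterates of one map, so the usual iteration theory does not apply. We replace it by a lemma in symplectic linear algebra, and by finiteness arguments inspired by Arnold [Ar] and Seigal–Yakovenko [SY].

## 2. A closing lemma

In this section $(M,\omega)$ is any symplectic manifold of dimension $2n\ge4$, and $\Sigma$ is a compact regular level set of a function with Hamiltonian flow $\varphi^t$.

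Given a pair $q$ based at $x$, take a Darboux chart centered at $x$. For $(y,\eta)\in\Sigma\times\mathbb R$ near $q$, define
$$G_q(y,\eta)=\psi^{-1}(\varphi^\eta(y))-y\in\mathbb R^{2n}.$$
The zeros of $G_q$ are the pairs near $q$. The *nullity* of $q$ is $\nu(q)=\dim\ker dG_q(q)$. The *multiplicity* of $q$ is the codimension of the ideal generated by the components of $G_q$ in the ring of formal power series at $q$.

We call $q$ *nondegenerate* if $\nu(q)=0$. Equivalently, the Lagrangian immersion $\iota(y,\eta)=(y,\varphi^\eta(y))$ into $(M\times M,-\omega\oplus\omega)$ is transverse at $q$ to the graph of $\psi$. We call $\psi_H$, or $H$, *regular* if all its pairs are nondegenerate.

For a function $g$ supported in $C$, let $\theta_g$ be its time-one map. Fix a smooth function $\kappa(t)$ that rises from $0$ to $1$ inside $(\frac12,1)$. If $\psi_H^t$ is the flow of $H$, then $\psi_H\theta_g$ is generated by
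$$(H*g)_t=H_t+\kappa'(t)\,g\circ(\psi_H^t)^{-1}.$$
We have $H*g\in\mathcal H_C$, and $H*g\to H$ in $C^r$ when $g\to0$ in $C^r$.

We use two elementary facts.

**(S)** If the pairs of $\psi$ in a compact set $V\subset\Sigma\times\mathbb R$ are nondegenerate, there are finitely many. Every map sufficiently $C^1$-close to $\psi$ has at most as many pairs in $V$, all nondegenerate.

**(M)** If $y,y'$ tend to $x\in\Sigma$, there are functions $g$, supported in a prescribed neighborhood of $x$ and tending to $0$ in $C^\infty$, with $\theta_g(y)=y'$. To see this, cut off a linear Hamiltonian in a Darboux chart.

The first lemma is a variant of the transversality argument in [AF1].

**Lemma 1.** *Let $O\subset\Sigma$ be open. Let $g_1,\dots,g_r$ be supported in $C$, with Hamiltonian vector fields spanning $T_xM$ at each $x\in\overline O$. Put $\theta_c=\theta_{\sum c_ig_i}$. For a residual set of small $c\in\mathbb R^r$, all pairs of $\psi\theta_c$ based in $O$ are nondegenerate. If $\Sigma$ is aperiodic, they can also be required to lie on non-closed leaves.*

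*Proof.* For small $c$ and $x\in O$, the map $c\mapsto\theta_c(x)$ is a submersion. Hence
$$Z=\{(x,\eta,c):x\in O,\ \theta_c(x)=\psi^{-1}\varphi^\eta(x)\}$$
is an $r$-manifold, and its projection to $\Sigma$ is a submersion. The regular values of the projection $\Pi:Z\to\mathbb R^r$ are the parameters for which all pairs based in $O$ are nondegenerate. The critical values form a $\sigma$-compact null set, which is meagre.

Suppose $\Sigma$ is aperiodic. The union of the closed leaves of period at most $S$ is closed and nowhere dense. So the points of $Z$ lying over closed leaves form a meagre set. Away from its critical points, $\Pi$ is a local diffeomorphism. The image of this meagre set is therefore meagre. ∎

Let $\Omega\subset\Sigma\times\Sigma$ be the closure of the image of $\iota$.

**Lemma 2 (closing lemma).** *Suppose $(x,\psi_H(x))\in\Omega$. Let $U$ be a neighborhood of $x$ in $\Sigma$, and let $S>0$. Then $H$ is a limit in $\mathcal H_C$ of Hamiltonians having a nondegenerate pair in $U\times(S,\infty)$.*

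*Proof.* Write $\psi=\psi_H$. The flow preserves a smooth volume on the compact manifold $\Sigma$, so forward recurrent points are dense. Thus $(x,\psi(x))$ is approximated by points $(y,\varphi^\eta y)$ with $y$ recurrent. Each of these is a limit of points $(y,\varphi^{\eta+T}y)$ with $T\to\infty$. Hence there are $x_i\to x$ and $\eta_i\to\infty$ with $\varphi^{\eta_i}(x_i)\to\psi(x)$.

Both $x_i$ and $\psi^{-1}\varphi^{\eta_i}(x_i)$ tend to $x$. By (M), there are $g_i\to0$ such that $(x_i,\eta_i)$ is a pair of $\psi\theta_{g_i}$.

To make this pair nondegenerate, precompose with $\theta_h$, where $h$ is a cut-off small quadratic form centered at $x_i$. The resulting tangent spaces to the graph fill an open subset of the Lagrangian Grassmannian. Those transverse to $\operatorname{im}d\iota(x_i,\eta_i)$ are dense. ∎

**Theorem 3.** *A generic $\psi$ has the following properties.*

* (a) *It is regular.*
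* (b) *Distinct leafwise intersections lie on distinct leaves.*
* (c) *If $(x,\psi(x))\in\Omega$, there are pairs $(x_i,\eta_i)$ with $x_i\to x$ and $\eta_i\to\infty$.*
* (d) *If $\Sigma$ is aperiodic, then $\mathrm{LI}(\psi)$ meets no closed leaf and has no isolated point.*

*Proof.* (a) For each integer $S$, nondegeneracy of all pairs with $|\eta|\le S$ is open by (S) and dense by Lemma 1.

(b) Fix a metric $d$ on $\Sigma$ and an integer $S\ge1$. Consider quadruples $(x,s,\eta,\eta')$ with
$$|s|,|\eta|,|\eta'|\le S,\qquad d(x,\varphi^sx)\ge1/S,$$
such that $(x,\eta)$ and $(\varphi^sx,\eta')$ are both pairs. By compactness, having no such quadruple is an open condition.

Choose $g_1,\dots,g_r$ so that the vectors $(X_{g_i}(x),X_{g_i}(x'))$ span $T_xM\times T_{x'}M$ whenever $d(x,x')\ge1/(2S)$. For $\psi\theta_c$ we then have $4n$ equations, submersive in $c$, in $2n+2<4n$ unknowns. By Sard's theorem there is no solution for almost every small $c$. So the condition is also dense. Now intersect over $S$.

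(c) Let $U$ range over a countable base of $\Sigma$, and $S$ over the positive integers. Let $\mathcal O_{U,S}$ be the open set of $H$ having a nondegenerate pair in $U\times(S,\infty)$. Its boundary is nowhere dense, so a generic $H$ lies in none of these boundaries. If $(x,\psi_H(x))\in\Omega$ and $x\in U$, Lemma 2 puts $H$ in the closure of $\mathcal O_{U,S}$. Hence $H\in\mathcal O_{U,S}$.

(d) Having no pair with $|\eta|\le S$ on a closed leaf of period at most $S$ is open by compactness and dense by Lemma 1. So generically each $x\in\mathrm{LI}(\psi)$ lies on a non-closed leaf and has a unique time shift. The points $x_i$ given by (c) are then eventually different from $x$. ∎

Thus on any aperiodic hypersurface, a generic $\psi$ has either no leafwise intersections or infinitely many. For instance, let $\Sigma\subset\mathbb R^{2n}$ be aperiodic and star-shaped. A leafwise intersection exists when the Hofer norm of $\psi$ is below the minimal Reeb period [AF2, Theorem A]. So the finite generic lower bound of [AF2, Theorem B] can be replaced by infinity in this case.

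## 3. Proof of Theorem C

**Part 1.** A dense leaf $L$ is not closed and meets every open set. Hence $\Sigma$ is aperiodic. Call $H$ *$S$-good* if all its pairs with $|\eta|\le S$ are nondegenerate and based on $L$. Every $H$ is vacuously $(-1)$-good.

*Claim.* An $S$-good $H$ can be approximated by $(S+1)$-good Hamiltonians that retain all its pairs with $|\eta|\le S$.

Call these pairs *old*, and let $X\subset L$ be the finite set of their base points. Each point of $X$ has only one time shift, and the old pairs are isolated. By compactness, $X$ has a compact neighborhood $U$ in $\Sigma$ such that all pairs in $U\times[-S-1,S+1]$ are old.

Apply Lemma 1 with $O=\Sigma\setminus U$ and with functions $g_i$ vanishing near $X$. The old pairs persist, and by (S) they remain the only pairs in $U\times[-S-1,S+1]$. After this arbitrarily small perturbation, we have a map $\psi$ whose pairs with $|\eta|\le S+1$ are nondegenerate and lie on non-closed leaves. In particular their base points are distinct.

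Let $(x_i,\eta_i)$ be the finitely many of these pairs that are not old. Choose disjoint balls about the $x_i$, disjoint from $X$. Then choose $x_i'\in L$ very close to $x_i$. By (M), there is an arbitrarily small $g$, supported in these balls, with
$$\theta_g(x_i')=\psi^{-1}\varphi^{\eta_i}(x_i')\quad\text{for all }i.$$
The old pairs and the $(x_i',\eta_i)$ are pairs of $\psi\theta_g$. By (S), there are no others with $|\eta|\le S+1$. This proves the claim.

Fix a complete metric on $\mathcal H_C$, and start in any open set. Inductively choose $S$-good Hamiltonians $H^{(S)}$, $S=0,1,2,\dots$, as in the claim, together with nested closed balls $\mathcal B_S$ centered at them. Let the radii tend to zero. Using (S), take $\mathcal B_S$ so small that none of its elements has more pairs with $|\eta|\le S$ than $H^{(S)}$ has.

The limit $H$ lies in every $\mathcal B_S$ and retains the pairs of $H^{(S)}$ with $|\eta|\le S$. These are therefore all of its pairs in that range. Hence $\mathrm{LI}(\psi_H)\subset L$. ∎

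**Part 2.** Use the standard analytic identification of $T^*S^2$ minus the zero section with $(\mathbb C^2\setminus0)/\pm1$, which matches the Liouville forms. Let $\Sigma$ be the image of the ellipsoid $c_1|z_1|^2+c_2|z_2|^2=1$, with $c_1/c_2$ irrational. This is Katok's example. Up to a constant rescaling of time, its flow is $z_j\mapsto e^{ic_jt}z_j$. It has two closed leaves, whose return maps are irrational rotations. So it is nonresonant.

Put $A(x+iy)=2x+iy/2$, and consider
$$(z_1,z_2)\mapsto(e^{i\beta_1}Az_1,\ e^{i\beta_2}Az_2).$$
This linear symplectic map is generated by time-dependent quadratic Hamiltonians, which descend to the quotient. Cutting them off gives $\psi\in\mathrm{Ham}_c(T^*S^2)$ that agrees with the induced map near $\Sigma$.

At a leafwise intersection, $|Az_j|=|z_j|$ for both $j$. Thus each $z_j$ lies on one of the lines $y=\pm2x$. On these lines $A$ acts as rotation by $\mp\vartheta$, where $\vartheta=\arctan2-\arctan\frac12$.

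If $z_1z_2\ne0$, one of the four points $(\beta_1\pm\vartheta,\beta_2\pm\vartheta)$ must lie in
$$\{(c_1t,c_2t):t\in\mathbb R\}+\{(0,0),(\pi,\pi)\}\subset(\mathbb R/2\pi\mathbb Z)^2.$$
This set has measure zero, so we can choose $\beta$ to exclude this.

The remaining candidates are four points on each of the two coordinate circles. All are leafwise intersections. Modulo $\pm1$, they give four points. ∎

## 4. Uniform perturbation at a closed leaf

We return to $\Sigma\subset T^*B$. The next proposition is the main step toward Theorem B.

**Proposition 4.** *Assume one of the cases of Theorem B, and suppose $\mathrm{LI}(\psi)$ is finite. Then there are an integer $N$ and a finite set $E$ of pairs with the following property.*

*For every finite set $Q$ of pairs disjoint from $E$, there are compact neighborhoods $V_q$ of the $q\in Q$ and smooth functions $g_i$, supported in $C$ and tending to $0$ in $C^2$, such that $\psi\theta_{g_i}$ has at most $N$ pairs in each $V_q$, all nondegenerate.*

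Since $\mathrm{LI}(\psi)$ is finite, all pairs are isolated. Put the finitely many pairs on non-closed leaves into $E$.

The perturbations will be supported in disjoint Darboux balls about the leafwise intersections. So it suffices to treat one point $x$, on a closed leaf of minimal period $T$. Its pairs are
$$q_k=(x,\eta_0+kT),\qquad k\in\mathbb Z.$$
Near such a pair $q$, the pairs of $\psi\theta_g$ are the solutions of
$$G_q(y,\eta)=\theta_g(y)-y.\tag{1}$$

### 4.1. The nonresonant case

Give $\mathbb C^{2m}$ the form $\omega=\sum d\xi_i\wedge d\zeta_i$. For $z\in(\mathbb C^*)^m$, let $D(z)$ be the symplectic map $(\xi_i,\zeta_i)\mapsto(z_i\xi_i,z_i^{-1}\zeta_i)$.

**Lemma 5.** *Let $W$ be a finite-dimensional complex vector space, and let $\alpha,\beta:W\to\mathbb C^{2m}$ be linear maps with $\alpha^*\omega=\beta^*\omega$. Then for some $z$,*
$$\dim\ker(\beta-D(z)\alpha)\le\dim\ker\beta.$$

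*Proof.* Let $d$ be the minimal dimension of $K(z)=\ker(\beta-D(z)\alpha)$. It is attained on a nonempty Zariski open set $U$, which is connected and dense. Over $U$ the kernels form a holomorphic vector bundle $\mathcal K$.

Let $w(z)$ be a local section, and put $w'=z_i\,\partial w/\partial z_i$. Differentiating $\beta w=D(z)\alpha w$ gives
$$\beta w'=D(z)(\alpha w'+E_i\alpha w),$$
where $E_i$ multiplies $\xi_i$ by $1$, $\zeta_i$ by $-1$, and the other coordinates by $0$. Pairing with $\beta w=D(z)\alpha w$ gives
$$\omega(\beta w,\beta w')=\omega(\alpha w,\alpha w')+\omega(\alpha w,E_i\alpha w).$$
Since $\alpha^*\omega=\beta^*\omega$, the last term vanishes. That is, $\xi_i(\alpha w)\,\zeta_i(\alpha w)=0$.

The total space of $\mathcal K$ is a connected complex manifold. So for each $i$, one of these two factors vanishes identically on it. Replace $(\xi_i,\zeta_i,z_i)$ by $(\zeta_i,-\xi_i,z_i^{-1})$ where necessary. Then
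$$K(z)\subset W_0:=\{w:\zeta_i(\alpha w)=0\text{ for all }i\}\qquad(z\in U).$$

On $W_0$ we have $D(z)\alpha\to0$ as $z\to0$. Thus $\beta|_{W_0}$ is a limit of linear maps with $d$-dimensional kernel, and $\dim\ker\beta\ge d$. ∎

**Lemma 6.** *If $\Sigma$ is nonresonant, then $\nu(q_k)\le1$ for all but finitely many $k$.*

*Proof.* Let $\pi$ be the projection of $T_x\Sigma$ onto its quotient by the Reeb direction. Let $P$ be the linearized return map on this symplectic quotient. Put
$$W=\{v\in T_x\Sigma:d\psi(v)\in T_{\psi(x)}\Sigma\},\qquad
\alpha=\pi|_W,\qquad\beta=\pi\circ d\varphi^{-\eta_0}\circ d\psi|_W.$$
Then $\alpha^*\omega=\omega|_W=\beta^*\omega$ and $\dim\ker\beta\le1$.

A vector $(v,\tau)$ lies in $\ker dG_{q_k}$ exactly when $d\psi(v)-d\varphi^{\eta_0+kT}(v)$ is $\tau$ times the Reeb vector. Therefore
$$\nu(q_k)=\dim\ker(\beta-P^k\alpha).$$

By nonresonance, $P$ has distinct eigenvalues. After complexifying, $P=D(\rho)$ in a symplectic basis. By Lemma 5, some minor of $\beta-D(z)\alpha$ of size $\dim W-1$ is a nonzero Laurent polynomial $\sum_a c_az^a$. Each $z_i$ occurs in only one row, as does each $z_i^{-1}$. So the exponents lie in $\{0,\pm1\}^m$.

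The corresponding minor of $\beta-P^k\alpha$ is $\sum_ac_a(\rho^a)^k$. For $a\ne a'$, the ratio $\rho^a/\rho^{a'}$ is not a root of unity. By the Skolem–Mahler–Lech theorem [Le], a nontrivial exponential sum with this property has finitely many zeros $k\in\mathbb Z$. ∎

*Proof of Proposition 4 in case 1.* Add the pairs with $\nu\ge2$ to $E$. We show that $N=2$ works. Pairs with $\nu=0$ are handled by (S).

For each $q\in Q$ based at $x$ with $\nu(q)=1$, let $(v_q,\tau_q)$ span $\ker dG_q(q)$. Necessarily $v_q\ne0$. Choose $e\in\mathbb R^{2n}$ such that, for all these $q$,
$$e\notin\operatorname{im}dG_q(q),\qquad\omega(e,v_q)\ne0.$$
Let $\ell$ be the linear Hamiltonian with $X_\ell=e$. Then $\ell(e)=0$ and $\ell(v_q)\ne0$.

By the implicit function theorem, the solutions $(y,\eta,t)$ of $G_q(y,\eta)=te$ near $(q,0)$ form a curve tangent to $(v_q,\tau_q,0)$. We use $s=\ell(y)$ as a coordinate on this curve. Along it $t=a_q(s)$, with $a_q(0)=a_q'(0)=0$. Since $q$ is isolated, there is $s_0>0$ such that $a_q(s)\ne0$ for $0<|s|\le s_0$.

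Fix $V_q$ so that, for small $t$, all solutions in $V_q$ lie on this part of the curve. Given a function $b(s)$, put
$$g(y)=\chi(y)\int_0^{\ell(y)}b(s)\,ds,$$
where $\chi$ is a fixed cutoff equal to $1$ near $x$. If $b$ is $C^1$-small, then $g$ is $C^2$-small, and
$$\theta_g(y)=y+b(\ell(y))\,e$$
on a fixed neighborhood of $x$. We may assume that this neighborhood contains the projections of the $V_q$. By (1), the pairs of $\psi\theta_g$ in $V_q$ correspond to zeros of $a_q-b$. Simple zeros give nondegenerate pairs.

Given $\varepsilon>0$, choose $0<\delta<\min(1,s_0)$ with $|a_q'|<\varepsilon/2$ on $[-\delta,\delta]$ for all the $q$ concerned. Put
$$b_0(s)=\varepsilon\max(\delta-|s|,0).$$
The function $a_q-b_0$ does not vanish at $0$ or on $\delta\le|s|\le s_0$. Its derivative is nonzero on $(-\delta,0)$ and on $(0,\delta)$. So it has at most two zeros, both simple.

Round the three corners of $b_0$ in intervals so short that no zero is created for any $q$, keeping $|b|,|b'|\le\varepsilon$. Letting $\varepsilon\to0$ gives the required functions $g_i$. ∎

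### 4.2. The analytic and finite-multiplicity cases

Let $w=(w_1,\dots,w_{2n})$ and $\widehat{\mathcal O}=\mathbb C[[w,t]]$. For an ideal $I$, write $I^\sharp=\bigcup_p(I:t^p)$.

An isolated real zero of an analytic map can have infinite multiplicity. So the multiplicity bounds of [Ar, SY] do not suffice for case 2, and we need the following version.

**Lemma 7.** *Let $R$ be a finitely generated $\mathbb C$-algebra and $I\subset R[[w,t]]$ an ideal. For a $\mathbb C$-algebra homomorphism $a:R\to\mathbb C$, let $I_a\subset\widehat{\mathcal O}$ be the image of $I$. There is $N$ such that*
$$\dim_{\mathbb C}\widehat{\mathcal O}/(I_a^\sharp,t)\le N$$
*whenever $\widehat{\mathcal O}/I_a^\sharp$ has Krull dimension at most $1$.*

*Proof.* By Noetherian induction, we may assume that $R$ is a domain, and it suffices to treat the $a$ with $a(r)\ne0$ for some fixed $r\ne0$.

The ring $A=R[[w,t]]$ is Noetherian, and $\mathfrak m=(w,t)$ is prime. Put $J=I^\sharp$, $S=A/J$ and $\bar S=S/tS$. Since $t^pJ\subset I$ for some $p$, we have
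$$I_a\subset J_a\subset I_a^\sharp.$$

The graded rings $\operatorname{gr}_{\mathfrak m}S$ and $\operatorname{gr}_{\mathfrak m}\bar S$ are finitely generated $R$-algebras. By generic freeness, all their graded pieces become projective after inverting one $r\ne0$. Let $a(r)\neq0$. Then $\widehat{\mathcal O}/J_a$ has the same Hilbert–Samuel function as the localization $S_{\mathfrak m}$. Likewise $\widehat{\mathcal O}/(J_a,t)$ has the same Hilbert–Samuel function as $\bar S_{\mathfrak m}$.

If $S_{\mathfrak m}=0$, then $J_a=\widehat{\mathcal O}$ and there is nothing to prove. Otherwise $t$ is a nonzerodivisor in the maximal ideal of $S_{\mathfrak m}$, so $\dim\bar S_{\mathfrak m}=\dim S_{\mathfrak m}-1$. Hilbert–Samuel functions determine dimension, so
$$\dim\widehat{\mathcal O}/(J_a,t)=\dim\widehat{\mathcal O}/J_a-1.$$

A prime over $J_a$ of maximal dimension therefore does not contain $t$. It contains $I_a$, and hence $I_a^\sharp$. Under the hypothesis of the lemma, this gives $\dim\widehat{\mathcal O}/J_a\le1$.

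Thus $\widehat{\mathcal O}/(J_a,t)$ has finite length. This length equals that of $\bar S_{\mathfrak m}$, so it is independent of $a$. It bounds the length of the quotient $\widehat{\mathcal O}/(I_a^\sharp,t)$. ∎

*Proof of Proposition 4 in cases 2 and 3.* Let $\sigma:(\mathbb R^{2m},0)\to(\Sigma,x)$ be a local cross-section with return map $\mathsf P$. In case 2, choose $\sigma$ and the Darboux chart analytic. Write
$$\varphi^{T_k(u)}\sigma(u)=\sigma(\mathsf P^ku),\qquad T_k(0)=kT.$$
Near $q_k$, use the coordinates
$$w=(u,s,s')\longmapsto\big(\varphi^s\sigma(u),\ \eta_0+T_k(u)+s'-s\big).$$
In these coordinates,
$$G_{q_k}(w)=\psi^{-1}\varphi^{\eta_0+s'}\sigma(\mathsf P^ku)-\varphi^s\sigma(u).\tag{2}$$

Let $R_0$ be the $\mathbb C$-algebra of functions of $k\in\mathbb Z$ generated by $k$ and the $\rho_i^{\pm k}$. Pullback by $\mathsf P$ acts invertibly on each finite jet space of functions, and its eigenvalues are monomials in the $\rho_i^{\pm1}$. By the Jordan normal form, every Taylor coefficient of $\mathsf P^k$ belongs to $R_0$ as a function of $k$.

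By (2), there is then $G\in R_0[[w]]^{2n}$ whose value at $k$ is the Taylor series of $G_{q_k}$. Apply Lemma 7 to $R=R_0[e_1,\dots,e_{2n}]$ and the ideal $I$ generated by the components of $G-te$. This gives $N$. Each choice of $k$ and $e\in\mathbb R^{2n}$ defines a homomorphism $a$.

*Claim.* For each $k$ and almost every $e$, there is a neighborhood of $q_k$ in which $G_{q_k}=te$ has at most $N$ solutions, for all small real $t\ne0$.

In case 3, the ring $\widehat{\mathcal O}/(I_a,t)$ has finite length, equal to the multiplicity of $q_k$. So the components of $G_{q_k}-te$, followed by $t$, form a regular sequence. Hence $I_a^\sharp=I_a$ has a one-dimensional quotient, and the multiplicity is at most $N$. A smooth germ $(\mathbb R^{2n},0)\to(\mathbb R^{2n},0)$ of multiplicity at most $N$ takes each small value at most $N$ times near $0$ [GG, Ch. VII, §2]. This proves the claim in case 3.

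In case 2, extend $G_{q_k}$ holomorphically, and consider the map $(w,t)\mapsto G_{q_k}(w)/t$ for $t\ne0$. Its critical values lie in a countable union of complex submanifolds of positive codimension. Such a set meets $\mathbb R^{2n}$ in a null set. So for almost every real $e$, the complex set $\{G_{q_k}=te,\ t\ne0\}$ is a curve or is empty.

Let $\mathcal I\subset\mathcal O=\mathbb C\{w,t\}$ be generated by the components of $G_{q_k}-te$. The ideal $\mathcal I^\sharp$ defines the germ of the closure of this curve, so $\dim\mathcal O/\mathcal I^\sharp\le1$. By flatness of completion, $\mathcal I^\sharp\widehat{\mathcal O}=I_a^\sharp$. Lemma 7 therefore gives
$$\dim_{\mathbb C}\mathcal O/(\mathcal I^\sharp,t)\le N.$$
By the preparation theorem, $\mathcal O/\mathcal I^\sharp$ is generated by at most $N$ elements over $\mathbb C\{t\}$. Thus $t$ is a finite map on this germ, and its nearby fibers have at most $N$ points. This proves the claim in case 2.

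By Sard's and Fubini's theorems, we can now choose $e$ and nonzero $t_i\to0$ such that the claim holds for every $q\in Q$ based at $x$, and each $t_ie$ is a regular value of these $G_q$. Take $g_i=t_i\chi\ell$, with $X_\ell=e$ and $\chi$ as before. Near $x$ we have $\theta_{g_i}(y)=y+t_ie$, so (1) completes the proof. ∎

## 5. Proofs of Theorems A and B

### 5.1. Input from Floer theory

Let $B$ be orientable and let $\lambda$ be the Liouville form. Fix a defining Hamiltonian for $\Sigma$, and let $\mathcal A_H$ be the perturbed Rabinowitz action functional of [AF1, AF2]. We use the following standard facts, with coefficients in $\mathbb Z/2$.

**(F1)** The critical points of $\mathcal A_H$ correspond to the pairs $q=(x,\eta)$ of $\psi_H$. The associated loop $v_q$ follows the Reeb flow from $\psi_H(x)$ for time $-\eta$, and returns along the flow of $H$. The kernel of the Hessian is isomorphic to $\ker dG_q(q)$, so $\mathcal A_H$ is Morse exactly when $H$ is regular. Moreover,
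$$\big|\,|\mathcal A_H(q)|-|\eta|\,\big|\le\int_0^1\max\big(|\lambda(X_{H_t})|+|H_t|\big)\,dt.$$
See [AF2, AF3].

**(F2)** For regular $H$, the Floer complex $CF(H)$ consists of formal sums of pairs with action bounded above. The differential lowers action. The degree of $q$ is the Conley–Zehnder index of $v_q$, up to a uniformly bounded correction [AF1, MP]. In degree $j\ge2$, the homology is $H_j(\Lambda B;\mathbb Z/2)$. This is [CFO, Theorem 1.10] or [AS], combined with invariance as in [AF1, §3].

**(F3)** Let $H,H'$ be regular and $D>\int_0^1\max|H_t-H'_t|\,dt$. There are degree-preserving continuation maps in both directions that raise action by at most $D$. Their composition is chain homotopic to the identity, by a homotopy that raises action by at most $2D$. This is the continuation argument with the energy estimate of [AF2, §2].

**Proof of Theorem A.** By Theorem 3, it suffices to show that every $\psi_H$ has a leafwise intersection. Passing to the orientation cover, we may assume $B$ is orientable, since leafwise intersections upstairs project to leafwise intersections.

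If there were no pairs, then $H$ would be regular and $CF(H)=0$. But $B$ is a retract of $\Lambda B$, so $b_n\ge1$. Since $n\ge2$, this contradicts (F2). ∎

### 5.2. Counting generators

Proposition 4 controls only finitely many pairs at a time. The next lemma shows that this is enough.

**Lemma 8.** *Fix $H$, $j\ge2$ and $N'$. Suppose that for every $S$ there is a regular $H'$ with $\max|H'-H|\le1$ that has at most $N'$ generators of degree $j$ with action in $[-S,S]$. Then $b_j\le N'$.*

*Proof.* Fix a regular $H^0$ and $D>1+\max|H-H^0|$. Write $CF^{[a,b)}=CF^{<b}/CF^{<a}$, and let $HF^{[a,b)}$ be its homology. By (F1) and (S), these window complexes are finite.

Suppose $b_j>N'$. Choose $N'+1$ cycles of degree $j$ in $CF(H^0)$ that are independent in homology. They all lie in some $CF^{<b}(H^0)$.

We claim that they are independent in $HF_j^{[a+2D,b+2D)}(H^0)$ for sufficiently negative $a$. Otherwise, one fixed nontrivial combination $c$ is a boundary in all these windows, because there are only finitely many combinations. Its primitives form an inverse system of nonempty finite sets. An element of the inverse limit is a primitive of $c$ in $CF(H^0)$, a contradiction.

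So for such $a$, the natural map
$$HF_j^{[a,b)}(H^0)\to HF_j^{[a+2D,b+2D)}(H^0)$$
has rank greater than $N'$. By (F3), it factors through $HF_j^{[a+D,b+D)}(H')$ for every $H'$ as in the statement. For large $S$ that group has dimension at most $N'$, a contradiction. ∎

For any pair $q$, trivialize $TM$ along $v_q$ so that the vertical Lagrangian distribution is constant. Let $\mu(q)\in\mathbb R$ be the mean index of the linearized flow along $v_q$ [SZ]. We recall three standard properties:

* It is continuous in the path, and hence in $(H,q)$ for the $C^2$ topology on $H$.
* It is a homogeneous quasimorphism on the universal cover of $\mathrm{Sp}(2n,\mathbb R)$.
* It differs from the Conley–Zehnder index by at most $n$.

By (F2), there is therefore a constant $c_0$, independent of the regular Hamiltonian, with
$$|\deg q-\mu(q)|\le c_0.\tag{3}$$

**Lemma 9.** *Suppose $\mathrm{LI}(\psi_H)$ is finite, and let $E$ be a finite set of pairs. There is $N_1$ such that, for all large $j$, the set*
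$$Q_j=\{q:|\mu(q)-j|\le c_0\}$$
*is disjoint from $E$ and has at most $N_1$ elements.*

*Proof.* Apart from finitely many, the pairs form finitely many sequences $q_k=(x,\eta_0+kT)$. The loop $v_{q_k}$ is obtained from $v_{q_0}$ by inserting $-k$ turns around a closed leaf. The quasimorphism property gives $\mu(q_k)=k\Delta+O(1)$, where $\Delta$ depends on the sequence.

If $\Delta=0$, the sequence misses $Q_j$ for large $j$. So does any finite set of pairs. If $\Delta\ne0$, the number of terms in $Q_j$ is bounded independently of $j$. ∎

**Proof of Theorem B.** Suppose that $\mathrm{LI}(\psi)$ is finite, where $\psi=\psi_H$. Take $N$ and $E$ from Proposition 4, and $N_1$ from Lemma 9. Fix a large $j$, and apply Proposition 4 to $Q=Q_j$.

By Theorem 3(a) and (S), we can perturb each $H*g_i$ to a regular Hamiltonian $H^i$ that still has at most $N$ pairs in each $V_q$. We can arrange that $H^i\to H$ in $C^2$.

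Fix $S$. We claim that, for large $i$, every generator of $CF(H^i)$ of degree $j$ with action in $[-S,S]$ lies in $\bigcup_{q\in Q_j}V_q$.

By (F1), such generators have uniformly bounded time shifts. If the claim failed, a subsequence of generators outside this union would converge to a pair $q$ of $\psi$. By (3) and continuity of $\mu$, we would have $q\in Q_j$. This is impossible, because $V_q$ is a neighborhood of $q$.

There are thus at most $NN_1$ such generators. Lemma 8 gives $b_j\le NN_1$ for all large $j$, contradicting $\limsup b_j=\infty$. ∎

**Remark 10 (nonresonance is generic).** For each $S$, the hypersurfaces whose closed orbits of period at most $S$ are nondegenerate form a $C^\infty$-open and dense set [CF, Appendix B]. They have finitely many such orbits. A small perturbation, quadratic in the transverse variables of a flow box, changes the linearized return map of a simple orbit to any nearby symplectic matrix (compare [Ro]).

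For fixed $r\ge1$, the equation $\prod_a(\rho^{ra}-1)=0$, with $a$ as in the definition of nonresonance, defines a proper algebraic subset of $\mathrm{Sp}(2m,\mathbb R)$. Avoiding it for all simple orbits of period at most $S$ is therefore an open and dense condition. Intersecting over the integers $S$ and $r$ shows that nonresonant hypersurfaces are residual.

## References

[AF1] P. Albers, U. Frauenfelder, *Infinitely many leaf-wise intersections on cotangent bundles*, Expo. Math. 30 (2012), 168–181; arXiv:0812.4426.

[AF2] P. Albers, U. Frauenfelder, *Leaf-wise intersections and Rabinowitz Floer homology*, J. Topol. Anal. 2 (2010); arXiv:0810.3845.

[AF3] P. Albers, U. Frauenfelder, *Spectral invariants in Rabinowitz Floer homology and global Hamiltonian perturbations*, J. Mod. Dyn. 4 (2010); arXiv:1001.2920.

[AMc] P. Albers, M. McLean, *Non-displaceable contact embeddings and infinitely many leaf-wise intersections*, J. Symplectic Geom. 9 (2011).

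[AMe] P. Albers, W. Merry, *Translated points and Rabinowitz Floer homology*, J. Fixed Point Theory Appl. 13 (2013).

[Ar] V. I. Arnold, *Bounds for Milnor numbers of intersections in holomorphic dynamical systems*, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 379–390.

[AS] A. Abbondandolo, M. Schwarz, *Estimates and computations in Rabinowitz–Floer homology*, J. Topol. Anal. 1 (2009).

[BG] K. Burns, M. Gerber, *Ergodic geodesic flows on product manifolds with low dimensional factors*, J. Reine Angew. Math. 450 (1994).

[CF] K. Cieliebak, U. Frauenfelder, *A Floer homology for exact contact embeddings*, Pacific J. Math. 239 (2009).

[CFO] K. Cieliebak, U. Frauenfelder, A. Oancea, *Rabinowitz Floer homology and symplectic homology*, Ann. Sci. Éc. Norm. Supér. 43 (2010); arXiv:0903.0768.

[GG] M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

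[GM] D. Gromoll, W. Meyer, *Periodic geodesics on compact Riemannian manifolds*, J. Differential Geom. 3 (1969).

[HM] U. Hryniewicz, L. Macarini, *Local contact homology and applications*, arXiv:1202.3122.

[KB] A. Katok, with K. Burns, *Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems*, Ergodic Theory Dynam. Systems 14 (1994).

[Le] C. Lech, *A note on recurring series*, Ark. Mat. 2 (1953).

[Mc] M. McLean, *Local Floer homology and infinitely many simple Reeb orbits*, arXiv:1202.0528.

[MMP] L. Macarini, W. Merry, G. Paternain, *On the growth rate of leaf-wise intersections*, J. Symplectic Geom. 10 (2012); arXiv:1101.4812.

[MN] W. Merry, K. Naef, *On the existence of infinitely many invariant Reeb orbits*, arXiv:1411.4847.

[MP] W. Merry, G. Paternain, *Index computations in Rabinowitz Floer homology*, arXiv:1009.3870.

[MU] W. Merry, I. Uljarević, *Maximum principles in symplectic homology*, arXiv:1705.06108.

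[Pu] C. Pugh, *An improved closing lemma and a general density theorem*, Amer. J. Math. 89 (1967).

[Ro] R. C. Robinson, *Generic properties of conservative systems I, II*, Amer. J. Math. 92 (1970).

[SY] A. Seigal, S. Yakovenko, *Local dynamics of intersections: V. I. Arnold's theorem revisited*, arXiv:1303.0472.

[SZ] D. Salamon, E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. 45 (1992).

[VS] M. Vigué-Poirrier, D. Sullivan, *The homology theory of the closed geodesic problem*, J. Differential Geom. 11 (1976).
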